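\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A quantum Goncharova theorem]{A quantum Goncharova theorem joining\\ the Witt and $\widetilde{sl}_2$ Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a family of complexes depending on $h\in\CC^*$. At $h=1$ it gives the standard complex of the Lie algebra $L_k$ of vector fields on the line with zero $k$-jet. At a primitive cube root of unity it gives the standard complex of the analogous subalgebra $\LL_k$ of the loop algebra $\widetilde{sl}_2$. We prove that Goncharova's theorem holds in this family, with explicit cycles, if and only if $h$ is not a root of unity of order at least $4$. On stable cycles the deformed Euler operator is diagonalized by the Macdonald polynomials with parameters $(h,h^3)$. Its second order term at $h=1$ is, up to a scalar summand, the Laplace operator of $L_1$. This explains why that operator has an integer spectrum, and expresses its stable eigenvectors by Jack polynomials.
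\end{abstract}

\maketitle

This article concerns two Lie algebras with a basis $e_i$, $i\in\ZZ$. In the Witt algebra $W$ and in the loop algebra $\widetilde{sl}_2$ the brackets are respectively
\[
[e_a,e_b]=(b-a)e_{a+b},\qquad [e_a,e_b]=\eps_{b-a}e_{a+b},
\]
where $\eps_i\in\{0,\pm1\}$ is congruent to $i$ modulo $3$. For $k\ge1$ the vectors $e_i$ with $i\ge k$ span subalgebras $L_k\subset W$ and $\LL_k\subset\widetilde{sl}_2$. Their homology with trivial coefficients satisfies the same formula
\begin{equation}\label{eq:gon}
\sum_{q\ge0}\dim H_q\cdot s^q=\frac{1+s}{(1-s)^k}.
\end{equation}
For $L_k$ this is the theorem of Goncharova \cite{G}. For $\LL_k$ it is due to Weinstein \cite{W}; the cases $k=1,2$ are instances of the theorem of Garland and Lepowsky \cite{GL}.

Two phenomena are left unexplained in \cite{W}. The first is the coincidence itself. The calculations for the two algebras run in parallel down to the representing cycles. Weinstein wrote both brackets by one formula containing a cube root of unity $h$, and suggested that a quantum deformation with parameter $h$ might account for the parallelism. The obstacle is that for general $h$ such a formula does not define a Lie algebra, so there is no complex to study. The second phenomenon was discovered by Gelfand, Feigin and Fuchs \cite{GFF}, whose statement was corrected and proved in \cite{W}. The Laplace operator $\Gamma_1$ of $L_1$, taken with respect to the orthonormal basis $e_i$, has integer eigenvalues. This fails for $L_k$ with $k>1$.

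We explain both phenomena by one construction. Put $[n]=(h^n-h^{-n})/(h-h^{-1})$. The bracket $[b-a]e_{a+b}$ is that of $W$ for $h=1$ and that of $\widetilde{sl}_2$ for $h$ of order $3$. Instead of restoring the Jacobi identity, we deform the Chevalley--Eilenberg formula. Regard chains as antisymmetric polynomials $F(t_1,\dots,t_N)$ and set
\begin{equation}\label{eq:d}
dF=\sum_{r=1}^{N-1}(-1)^{r-1}\,
\frac{F(h^{-1}t_r,\,ht_r,\,t_1,\dots,\widehat{t_r},\dots,t_{N-1})}{h-h^{-1}}
\prod_{l\ne r}\frac{(t_l-h^2t_r)(t_l-h^{-2}t_r)}{(t_l-ht_r)(t_l-h^{-1}t_r)}.
\end{equation}
The product equals $1$ when $h^3=1$, and we then get the standard complexes of $L_k$ and $\LL_k$. It turns out that $dF$ is a polynomial and $d^2=0$ for \emph{every} $h$.

Our main result (Theorem \ref{th:hom}) is that \eqref{eq:gon} holds for this complex if and only if $h$ is not a root of unity of order at least $4$. A basis of the homology is then formed by the cycles
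\[
s_\mu(t_1,\dots,t_q)\prod_{a<b}(t_b-t_a)(t_b-h^2t_a)(t_b-h^{-2}t_a),
\]
where $s_\mu$ runs over a set of Schur polynomials that does not depend on $h$. The theorems of Goncharova and Weinstein are two fibres of this statement. The proof treats all values of $h$ together and uses neither theorem.

The Laplace operator comes from Cartan's homotopy formula. The anticommutator $\Theta$ of $d$ with exterior multiplication by $e_0$ is the degree operator when $h=1$. For general $h$ it is a difference operator with eigenvalues $[i_1]+\dots+[i_q]$. It preserves the complex for $k=1$, but not for $k>1$. For $h=e^\epsilon$ we prove that on chains of degree $n$
\[
\Theta=n+\epsilon^2\Big(\Gamma_1+\binom n2\Big)+O(\epsilon^4).
\]
Thus the integers of \cite{GFF} are Taylor coefficients of quantum integers. We also obtain explicit eigenvectors of $\Gamma_1$ in the space of stable cycles.

Several ingredients come from earlier work. The polynomial model of chains is from \cite{GFF}, and the nonsingular and main partitions are from \cite{G}. The plan of cutting the complex into exterior algebras and counting them by Sylvester's identity is that of \cite{W}. Our filtration is defined by specializing variables along geometric progressions. This method belongs to Feigin and his coauthors; see \cite{SF,FHHSY}. The substitution $(h^{-1}t,ht)$, for special $h$, occurs in the recursion for the form factors of the Bullough--Dodd model \cite{FMS}. From that model Brazhnikov and Lukyanov \cite{BL} obtained a deformed Virasoro algebra, and we show that a specialization of their algebra underlies our family. We have not found the complex \eqref{eq:d} in the literature.

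In Section \ref{sec:complex} we construct the complex and state a theorem on its filtration. In Section \ref{sec:hom} we deduce the homology from that theorem, which is then proved in Sections \ref{sec:rel} and \ref{sec:count}. Section \ref{sec:lap} treats the operators $\Theta$ and $\Gamma_1$. There we also show that the spectrum of $\Gamma_1$ contains all large integers, whereas in \cite{W} it was expected to have density zero. In Section \ref{sec:coef} we introduce coefficients.

\section{The deformed complex and its filtration}\label{sec:complex}

All spaces are over $\CC$, and $h\in\CC^*$. Put
\[
\pi_a(x,y)=(x-h^ay)(x-h^{-a}y),\qquad \omega=\frac{\pi_2}{\pi_1},\qquad \omega'=\frac{\pi_3}{\pi_0}.
\]
These functions are symmetric in $x,y$. Since $\pi_a(hx,y)\pi_a(h^{-1}x,y)=\pi_{a+1}(x,y)\pi_{a-1}(x,y)$, we have
\begin{equation}\label{eq:fusion}
\omega(x,y)\,\omega(hx,y)\,\omega(h^{-1}x,y)=\omega'(x,y).
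\end{equation}
Also
\begin{equation}\label{eq:omega}
\omega(x,y)=1-h^{-2}(h-1)(h^3-1)\,\frac{xy}{\pi_1(x,y)}.
\end{equation}

For $k\ge0$ let $C_N(k)$ be the space of antisymmetric polynomials in $t_1,\dots,t_N$ divisible by $(t_1\cdots t_N)^k$, and let $C(k)=\bigoplus_{N\ge0}C_N(k)$. We write $e_{i_1}\wedge\dots\wedge e_{i_N}=\det(t_a^{i_b})$. The number $N$ is the \emph{dimension} of a chain, and its \emph{degree} is its degree as a polynomial. Every chain has the form $F=VP$, where $V=\prod_{a<b}(t_b-t_a)$ and $P$ is symmetric. For $x=(x_1,\dots,x_{N-2})$ put
\[
F^\flat(y;x)=\frac{F(h^{-1}y,hy,x)}{h-h^{-1}}=y\,V(x)\,P(h^{-1}y,hy,x)\prod_j\pi_1(y,x_j).
\]
The last expression makes sense for all $h$. Formula \eqref{eq:d} reads
\[
dF=\sum_r(-1)^{r-1}F^\flat(t_r;t_1,\dots,\widehat{t_r},\dots,t_{N-1})\prod_{l\ne r}\omega(t_r,t_l).
\]
The denominators cancel in each summand. Hence $d$ maps $C_N(k)$ to $C_{N-1}(k)$ and preserves the degree, and its matrix entries are Laurent polynomials in $h$. For example,
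\[
d(e_a\wedge e_b)=[b-a]e_{a+b},\qquad d(e_1\wedge e_2\wedge e_3)=(h^2+h^{-2})\,e_2\wedge e_4-e_1\wedge e_5.
\]
The undeformed Chevalley--Eilenberg formula would give $h+h^{-1}$ in place of $h^2+h^{-2}$.

\begin{definition}
Let $F=VP\in C_N(k)$, $y=(y_1,\dots,y_m)$ and $x=(x_1,\dots,x_{N-2m})$. Write $\tilde y=(h^{-1}y_1,hy_1,\dots,h^{-1}y_m,hy_m)$. The \emph{$m$-th specialization} of $F$ is the polynomial
\begin{equation}\label{eq:spec}
F^{(m)}(y;x)=V(x)\,P(\tilde y,x)\prod_ay_a\prod_{a,j}\pi_2(y_a,x_j)\prod_{a<b}\pi_2(y_a,y_b)\pi_3(y_a,y_b).
\end{equation}
\end{definition}

It is symmetric in $y$ and antisymmetric in $x$, and $F^{(0)}=F$. Evaluating $V(\tilde y,x)$, we find for $h^2\ne1$ that
\begin{equation}\label{eq:spec2}
F^{(m)}(y;x)=\frac{F(\tilde y,x)}{(h-h^{-1})^m}\prod_{a,j}\omega(y_a,x_j)\prod_{a<b}\omega'(y_a,y_b).
\end{equation}
In particular specialization preserves the degree.

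\begin{lemma}\label{lm:d}
For all $h$ we have $d^2=0$ and
\begin{equation}\label{eq:dspec}
(dF)^{(m)}(y;x)=\sum_j(-1)^{j-1}F^{(m+1)}(y,x_j;\,x_1,\dots,\widehat{x_j},\dots).
\end{equation}
The complex $C(k)$ is the standard complex of $L_k$ if $h=1$, and that of $\LL_k$ if $h$ has order $3$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:dspec} are Laurent polynomials in $h$, so we may take $h$ generic. Substitute $t=(\tilde y,x)$ into $dF$. The summands with $r\le2m$ vanish, because $\omega(h^{-1}y_a,hy_a)=0$. The summand with $t_r=x_j$ contains the factors $\omega(x_j,h^{-1}y_a)\omega(x_j,hy_a)$. Formula \eqref{eq:spec2} for $dF$ multiplies them by $\omega(x_j,y_a)$, which gives $\omega'(x_j,y_a)$ by \eqref{eq:fusion}. The other factors are already those of \eqref{eq:spec2} for $F^{(m+1)}$. This proves \eqref{eq:dspec}.

Apply \eqref{eq:dspec} twice to $(d^2F)^{(0)}$. The terms $F^{(2)}(x_i,x_j;\dots)$ and $F^{(2)}(x_j,x_i;\dots)$ are equal and occur with opposite signs. So $d^2=0$.

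If $h^3=1$, then $\omega=1$ by \eqref{eq:omega}. Expanding the determinant in the two rows that contain $h^{\mp1}t_r$, we get
\[
d(e_{i_1}\wedge\dots\wedge e_{i_N})=\sum_{a<b}(-1)^{a+b-1}[i_b-i_a]\,e_{i_a+i_b}\wedge e_{i_1}\wedge\dots\widehat{e_{i_a}}\dots\widehat{e_{i_b}}\dots\wedge e_{i_N}.
\]
Finally, $[i]=i$ for $h=1$ and $[i]=\eps_i$ for $h$ of order $3$.
\end{proof}

We now collect the specializations that have $q$ variables in all. Let $\Lambda_q$ be the exterior algebra on $\theta_1,\dots,\theta_q$, with the differential $\partial=\sum_a\partial/\partial\theta_a$. For $J\subset\{1,\dots,q\}$ let $\theta_J$ be the product and $z_J$ the list of the corresponding variables, in increasing order. For $F\in C_N(k)$ put
\[
\Phi_q(F)=\sum_{|J|=N-q}(-1)^{\sum_{j\in J}(j-1)}\,F^{(N-q)}(z_J;z_{J^c})\,\theta_J\ \in\ \CC[z_1,\dots,z_q]\otimes\Lambda_q.
\]
The sum is empty unless $q\le N\le2q$, and $\Phi_N(F)=F$. The signs are chosen so that the following two properties hold. First, $\Phi_q(F)$ changes sign when $(z_a,\theta_a)$ and $(z_{a+1},\theta_{a+1})$ are interchanged. Second, \eqref{eq:dspec} becomes
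\begin{equation}\label{eq:chain}
\Phi_q(dF)=\partial\,\Phi_q(F).
\end{equation}

\begin{definition}
For $I=(i_1,\dots,i_q)\in\ZZ_{\ge0}^q$ let $\Phi_I(F)\in\Lambda_q$ be the coefficient of $z^I$ in $\Phi_q(F)$. Write $I'\prec I$ if $I'$ is shorter than $I$, or has the same length and is lexicographically smaller. Set
\[
\FF_I=\{F\in C(k):\ \Phi_{I'}(F)=0\ \text{for all}\ I'\prec I\},\qquad B_I=\Phi_I(\FF_I)\subset\Lambda_q.
\]
\end{definition}

From now on $k\ge1$. By \eqref{eq:chain} the spaces $\FF_I$ are subcomplexes. In each degree they form a finite filtration of $C(k)$ with quotients $(B_I,\partial)$. An element of $B_I$ of degree $m$ in $\theta$ comes from a chain of dimension $q+m$ and degree $|I|=i_1+\dots+i_q$.

\begin{definition}
For $I=(i_1,\dots,i_q)$ put $\lambda_a=i_a-k-3(a-1)$.
\begin{enumerate}
\item $I$ is a \emph{nonsingular $k$-partition} if $0\le\lambda_1\le\dots\le\lambda_q$.
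\item A \emph{run} of such an $I$ is a maximal set of indices on which $\lambda_a$ is constant. The run is \emph{high} if this constant is at least $k+\min(1,\lambda_1)$.
\item The number of high runs is denoted by $\alpha(I)$. If $\alpha(I)=0$, then $I$ is a \emph{main $k$-partition}.
\end{enumerate}
\end{definition}

These are the nonsingular and main partitions of \cite{G}, and $\alpha$ is the index of \cite{W}. Define Laurent polynomials in $h$ by
\[
\nu(i)=\frac{h^i-h^{-i}}{h-h^{-1}}\quad\text{if }3\nmid i,\qquad
\nu(i)=\frac{h^i-h^{-i}}{h^3-h^{-3}}\quad\text{if }3\mid i.
\]
We call $h$ \emph{admissible} if it is not a root of unity of order at least $4$.

\begin{theorem}\label{th:filt}
Let $h$ be admissible. Then $B_I=0$ unless $I$ is a nonsingular $k$-partition. For such $I$ the space $B_I$ is the exterior algebra on the $\alpha(I)$ elements
\[
\xi_R=\sum_{a\in R}\nu(i_a)\,\theta_a,\qquad R\text{ a high run of }I.
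\]
\end{theorem}

Admissibility will be used mainly through the next lemma. Its case $m=1$ shows that $\nu(i)\ne0$ for $i\ne0$.

\begin{lemma}\label{lm:nu}
If $h$ is admissible and $i,m\ge1$, then $\nu(i)+\nu(i+3)+\dots+\nu(i+3m-3)\ne0$.
\end{lemma}

\begin{proof}
If $h$ is not a root of unity, the sum is a nonzero multiple of $(h^{3m}-1)(h^{2i+3m-3}-1)$. For $h=1$ the terms are positive. For $h=-1$ they alternate in sign and strictly increase in absolute value. For $h$ of order $3$ they are positive if $3\mid i$, and all equal to $\eps_i$ otherwise.
\end{proof}

\section{Homology of the complexes $C(k)$}\label{sec:hom}

We postpone the proof of Theorem \ref{th:filt} and draw the main conclusion from it. Let $\rho=(0,1,\dots,q-1)$. For a nonsingular $k$-partition $I$ of length $q$ put
\[
\Delta=\prod_{1\le a<b\le q}(t_b-t_a)\,\pi_2(t_a,t_b),\qquad E_I=\Delta\cdot s_{I-3\rho}(t_1,\dots,t_q)\in C_q(k).
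\]
Here $s_\mu$ is the Schur polynomial, the parts of $\mu$ being listed in increasing order. We call the chains divisible by $\Delta$ \emph{stable cycles}; for $h^3=1$ this agrees with \cite{GFF,W}. They are cycles because they satisfy $F^\flat=0$. Write $(u)_q=(1-u)\cdots(1-u^q)$.

\begin{theorem}\label{th:hom}
Let $k\ge1$.
\begin{enumerate}
\item If $h$ is admissible, the cycles $E_I$, where $I$ runs over the main $k$-partitions of length $q$, represent a basis of $H_q(C(k))$. For $q\ge1$ the generating function of their degrees is
\begin{equation}\label{eq:char}
u^{kq+3q(q-1)/2}\,\frac{(1-u^k)\cdots(1-u^{k+q-2})\,(1-u^{k+2q-1})}{(u)_q}.
\end{equation}
In particular \eqref{eq:gon} holds.
\item If $h$ is not admissible, then $H_2(C(k))$ is infinite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $I$ has a high run $R$, then $\partial\xi_R$ is a nonzero scalar by Lemma \ref{lm:nu}. Multiplication by $\xi_R/\partial\xi_R$ is then a contracting homotopy of $B_I$. If $I$ is main, then $B_I=\CC$.

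We have $E_I^{(m)}=0$ for $m\ge1$, and the lexicographically smallest term of $E_I$ is $t^I$. So $E_I\in\FF_I$ and $\Phi_I(E_I)=1$. Consider the span of the $E_I$ with $I$ main, a subcomplex with zero differential. Its inclusion in $C(k)$ induces an isomorphism on the homology of each quotient of the filtration. Hence it induces an isomorphism on homology.

Formula \eqref{eq:char} is the case $s=-1$ of \eqref{eq:count} below. At $u=1$ it equals $\binom{q+k-1}{k-1}+\binom{q+k-2}{k-1}$, which gives \eqref{eq:gon}.

(2) Let $G=VQ\in C_3(k)$ be homogeneous of degree $n$. By \eqref{eq:dspec} we have $dG=\pi_2(t_1,t_2)S$, where
\[
S=t_1Q(h^{-1}t_1,ht_1,t_2)-t_2Q(h^{-1}t_2,ht_2,t_1).
\]
Since $Q$ is symmetric of degree $n-3$,
\begin{equation}\label{eq:cocycle}
S(1,h^3)=(1-h^n)\,Q(h^{-1},h,h^3).
\end{equation}
Let $h$ have order $\ell\ge4$. If $\ell\ne6$, take $S=(t_2^2-t_1^2)(t_1t_2)^j$ with $j\ge k$ and $n=2j+4$ divisible by $\ell$. Then $S(1,h^3)\ne0$, so the cycle $\pi_2S$ is not a boundary.

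If $\ell=6$, multiplication by $h^2$ permutes the numbers $h^{-1},h,h^3$. Hence the right side of \eqref{eq:cocycle} vanishes when $3\nmid n$. Take $S=(t_2-t_1)(t_1t_2)^j$ with $j\ge k$ and $3\nmid j$; again $\pi_2S$ is not a boundary. In both cases there are nonzero classes in infinitely many degrees.
\end{proof}

\section{Relations between the lowest coefficients}\label{sec:rel}

In this section we show that $B_I$ is contained in the space described in Theorem \ref{th:filt}. Besides the divisibility visible in \eqref{eq:spec}, we need one relation. It expresses the fact that a geometric progression of three terms contains two pairs of neighbours.

\begin{lemma}\label{lm:glue}
Among the variables of $F^{(m)}\ne0$ choose a variable $y$ of the first group, a variable $x$ of the second group, and a list $w_1,\dots,w_p$ of other variables, possibly empty. Take the coefficient of the lexicographically smallest monomial in $w_1,\dots,w_p$ that occurs in $F^{(m)}$. Then the lowest homogeneous component of this coefficient with respect to $x,y$ has the form
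\[
y\,\pi_2(x,y)\sum_{a,b}Q_{ab}\,x^ay^b,\qquad\text{where}\qquad\sum_{a,b}\nu(2a-b)\,Q_{ab}=0.
\]
Here the $Q_{ab}$ are polynomials in the remaining variables.
\end{lemma}

\begin{proof}
The operation described in the lemma is multiplicative, so we apply it to the factors of \eqref{eq:spec}. The factor $y\,\pi_2(x,y)$ is unchanged. Another variable $x'$ of the second group contributes $\pm(x'-x)\pi_2(y,x')$. This becomes $\pm xy^2$ if $x'$ is on the list, and is free of $x,y$ otherwise. Another variable $y'$ of the first group contributes $\pi_2(x,y')\pi_2(y,y')\pi_3(y,y')$. This becomes $(xy^2)^2$ or is free of $x,y$. The factor $P$ is replaced by a homogeneous component of one of its coefficients.

Now $xy^2$ is the product of $h^{-1}y$, $hy$ and $x$. Therefore the result is
$y\,\pi_2(x,y)\,Q(h^{-1}y,hy,x)$,
where $Q$ is a homogeneous symmetric polynomial in three variables.

It remains to prove the relation for the coefficients of $Q(h^{-1}y,hy,x)=\sum Q_{ab}x^ay^b$. We may fix $Q$ and regard $h$ as an indeterminate. The substitutions $(y,x)=(h^{-1},h^2)$ and $(y,x)=(h,h^{-2})$ both give $Q(h^{-2},1,h^2)$. Hence
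\[
\sum Q_{ab}\,(h^{2a-b}-h^{b-2a})=0.
\]
All the numbers $2a-b$ are congruent to $2\deg Q$ modulo $3$. Divide by $h^3-h^{-3}$ if $3\mid\deg Q$, and by $h-h^{-1}$ otherwise.
\end{proof}

For the rest of the section $h$ is admissible, $I=(i_1,\dots,i_q)$, and $F\in\FF_I\cap C_{q+m}(k)$ is a chain with $v=\Phi_I(F)\ne0$. By \eqref{eq:spec} all $i_a\ge k$.

\begin{lemma}\label{lm:gap}
$I$ is a nonsingular $k$-partition, and $v$ lies in the exterior algebra generated by the elements $\xi_R=\sum_{a\in R}\nu(i_a)\theta_a$, where $R$ ranges over all runs of $I$.
\end{lemma}

\begin{proof}
First we show that $\Phi_q(F)$ is divisible by every $\pi_2(z_a,z_b)$. For a pair containing a variable of the first group this is seen in \eqref{eq:spec}. Suppose the second group has at least two variables. Since $\Phi_{q-1}(F)=0$, we have $F^{(m+1)}=0$, so $P(\tilde y,x)$ vanishes for $x_2=h^2x_1$. It is symmetric in $x_1,x_2$ and $h^2\ne-1$. Hence it is divisible by $\pi_2(x_1,x_2)$. (For $h^2=1$, use that a symmetric polynomial divisible by $x_1-x_2$ is divisible by its square.)

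Fix $a<q$ and put $i=i_a$, $y=z_a$, $x=z_{a+1}$. Let $\Psi$ be the coefficient of $z_1^{i_1}\cdots z_{a-1}^{i_{a-1}}$ in $\Phi_q(F)$. It is divisible by $y^i$, and by antisymmetry also by $x^i$. Thus
\[
\Psi=(xy)^i\,\pi_2(x,y)\,\big(g_0+\theta_ag_1+\theta_{a+1}g_2+\theta_a\theta_{a+1}g_3\big),
\]
where the $g_j$ do not contain $\theta_a,\theta_{a+1}$. Consider their terms of degree at most $1$ in $x,y$. The polynomial $g_0$ is antisymmetric, so it has no constant term. The polynomial $g_3$ is divisible by $\pi_3(x,y)$, so it has no such terms at all. By antisymmetry,
\[
g_1=A+By+B'x+\cdots,\qquad g_2=-A-Bx-B'y+\cdots.
\]
Apply Lemma \ref{lm:glue}, with the list $z_1,\dots,z_{a-1}$, to each component of $\Phi_q(F)$ that contains $\theta_a$ but not $\theta_{a+1}$. It gives $\nu(i+1)A=0$, so $A=0$. Applied again, it gives
\[
\nu(i)B+\nu(i+3)B'=0.
\]

It follows that $\Psi$ contains no monomial $y^ix^j$ with $j<i+3$. So $i_{a+1}\ge i_a+3$. Moreover, the coefficient of $y^ix^{i+3}$ involves $\theta_a$ and $\theta_{a+1}$ only through
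\[
\theta_aB'-\theta_{a+1}B=\big(\nu(i)\theta_a+\nu(i+3)\theta_{a+1}\big)B'/\nu(i).
\]
Hence, if $i_{a+1}=i_a+3$, then $v\in\bigwedge U_a$, where $U_a$ is spanned by $\nu(i_a)\theta_a+\nu(i_{a+1})\theta_{a+1}$ and the other $\theta_b$. The intersection of these algebras is $\bigwedge\big(\bigcap U_a\big)$, and $\bigcap U_a$ is spanned by the $\xi_R$.
\end{proof}

\begin{lemma}\label{lm:high}
If $\theta_a$ occurs in $v$, then $a$ belongs to a high run.
\end{lemma}

\begin{proof}
As the numbers $\lambda_a$ do not decrease, we may assume that $a$ is the smallest index occurring in $v$. Choose a monomial $\theta_J$ of $v$ with $a\in J$, and put $G=F^{(m)}(z_J;z_{J^c})$. Its smallest monomial is $z^I$. The variable $y=z_a$ is in the first group, and $z_1,\dots,z_{a-1}$ are in the second.

For $0\le b<a$ let $G_b$ be the coefficient of $z_1^{i_1}\cdots z_b^{i_b}$ in $G$, and let $j_b$ be the lowest exponent of $y$ in $G_b$. Then $j_{a-1}=i_a$, and $j_0\ge2k+1$ by \eqref{eq:spec}. For $b\ge1$ put $x=z_b$ and write
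\[
G_{b-1}=x^{i_b}y^{j_{b-1}}\pi_2(x,y)\,g,\qquad\text{so that}\qquad G_b=y^{j_{b-1}+2}\,g|_{x=0}.
\]
If $g$ vanishes at $x=y=0$, then $j_b\ge j_{b-1}+3$. Otherwise Lemma \ref{lm:glue} gives $\nu(2i_b-j_{b-1}+1)=0$, that is, $j_{b-1}=2i_b+1$. In this case $j_b=2i_b+3\ge2i_1+3b$, because $I$ is nonsingular. By induction,
\[
j_b\ge3b+\min(2k+1,\,2i_1).
\]
For $b=a-1$ this says that $\lambda_a\ge k+\min(1,\lambda_1)$.
\end{proof}

\begin{remark}
Weinstein's proof rests on five identities for each algebra, whose origin he describes as unclear \cite[Lemma 3.1]{W}. Here their role is played by the divisibility of $F^{(1)}$ by $\pi_2$ (two conditions), by Lemma \ref{lm:glue} (one condition), and by the divisibility of the symmetric polynomial $F^{(2)}$ by $\pi_2\pi_3$ (two conditions).
\end{remark}

\section{Counting the lowest coefficients}\label{sec:count}

By Lemmas \ref{lm:gap} and \ref{lm:high}, each $B_I$ is contained in the space described in Theorem \ref{th:filt}. Counting chains by dimension and degree, we obtain the coefficientwise inequality
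\begin{equation}\label{eq:ineq}
\prod_{i\ge k}(1+su^i)\ \le\ \sum_{q\ge0}s^q\sum_I(1+s)^{\alpha(I)}u^{|I|},
\end{equation}
where $I$ runs over the nonsingular $k$-partitions of length $q$. It remains to show that \eqref{eq:ineq} is an equality. This identity is in \cite[\S4]{W}; we include a short derivation.

Let $A_q$ be the sum of $(1+s)^{\beta(\lambda)}u^{|\lambda|}$ over all $0\le\lambda_1\le\dots\le\lambda_q$, where $\beta(\lambda)$ is the number of distinct values $\lambda_a\ge k$. Mark $m$ of these values and remove one copy of each. This splits $\lambda$ into $m$ distinct parts $\ge k$ and $q-m$ arbitrary nonnegative parts. By the Gaussian binomial theorem,
\[
A_q=\sum_{m=0}^q\frac{s^mu^{km+m(m-1)/2}}{(u)_m(u)_{q-m}}=\frac{(1+su^k)\cdots(1+su^{k+q-1})}{(u)_q}.
\]
Now let $I$ be nonsingular of length $q\ge1$. If $\lambda_1>0$, subtract $1$ from each $\lambda_a$. If $\lambda_1=0$, delete $\lambda_1$. In both cases $\alpha$ turns into $\beta$. Therefore
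\begin{equation}\label{eq:count}
\begin{split}
\sum_I(1+s)^{\alpha(I)}u^{|I|}&=u^{kq+3q(q-1)/2}\,(u^qA_q+A_{q-1})\\
&=u^{kq+3q(q-1)/2}\,\frac{(1+su^k)\cdots(1+su^{k+q-2})\,(1+su^{k+2q-1})}{(u)_q}.
\end{split}
\end{equation}
Sylvester's identity \cite[Theorem 9.2]{A} states that
\[
\prod_{i\ge1}(1+su^i)=1+\sum_{q\ge1}s^qu^{q(3q-1)/2}\,\frac{(1+su)\cdots(1+su^{q-1})\,(1+su^{2q})}{(u)_q}.
\]
Replacing $s$ by $su^{k-1}$, we get equality in \eqref{eq:ineq}. Theorem \ref{th:filt} is proved, and with it Theorem \ref{th:hom}.

\section{Application: the Euler operator and the Laplace operator of $L_1$}\label{sec:lap}

In this section $k=1$. Let $\iota$ be exterior multiplication by $e_0$ in $C(0)$, that is,
\[
(\iota F)(t_1,\dots,t_{N+1})=\sum_j(-1)^{j-1}F(t_1,\dots,\widehat{t_j},\dots,t_{N+1}).
\]

\begin{definition}
The \emph{Euler operator} is $\Theta=d\iota+\iota d$.
\end{definition}

It commutes with $d$ and preserves dimension and degree. Let $T_r$ be the substitution $t_r\mapsto ht_r$. Let $F_{rs}$ be obtained from $F$ by putting $h^{-1}t_r$ in the $r$-th place and $ht_r$ in the $s$-th place, and dividing by $h-h^{-1}$. For $h=\pm1$ such quotients are understood as limits. We have
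\[
(\iota F)^\flat(y;x)=\frac{F(hy,x)-F(h^{-1}y,x)}{h-h^{-1}}+\sum_j(-1)^{j-1}F^\flat(y;x_1,\dots,\widehat{x_j},\dots).
\]
So $F_{rs}$ occurs in $d\iota F$ with the factor $\prod_{l\ne r}\omega(t_r,t_l)$. In $\iota dF$ it occurs with the factor $-\prod_{l\ne r,s}\omega(t_r,t_l)$. Hence
\begin{equation}\label{eq:theta}
\Theta F=\sum_r\Big(\prod_{l\ne r}\omega(t_r,t_l)\Big)\frac{T_r-T_r^{-1}}{h-h^{-1}}F+\sum_{r\ne s}\big(\omega(t_r,t_s)-1\big)F_{rs}\prod_{l\ne r,s}\omega(t_r,t_l).
\end{equation}

Let $P_\mu(t;\mathsf q,\mathsf t)$ be the Macdonald polynomial in $t_1,\dots,t_q$. We use the following facts from \cite[Ch.~VI, \S\S3, 4, 10]{M}. With the parts of $\mu$ in increasing order, $P_\mu$ is an eigenfunction of
\[
\mathcal M_{\mathsf q,\mathsf t}f=\sum_r\prod_{l\ne r}\frac{\mathsf t\,t_r-t_l}{t_r-t_l}\;f(t_1,\dots,\mathsf q\,t_r,\dots,t_q)
\]
with eigenvalue $\sum_a\mathsf q^{\mu_a}\mathsf t^{a-1}$. It does not change when both parameters are inverted. As $h\to1$, the polynomial $P_\mu(t;h,h^3)$ tends to the Jack polynomial $P_\mu^{(1/3)}(t)$.

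\begin{theorem}\label{th:euler}
Suppose that $h$ is not a root of unity. Put $[I]=[i_1]+\dots+[i_q]$.
\begin{enumerate}
\item The operator $\Theta$ preserves $C(1)$ and its filtration, and acts on $B_I$ as the scalar $[I]$.
\item If $h$ is transcendental, then $\Theta$ is diagonalizable on $C(1)$. Its eigenspaces are subcomplexes isomorphic to the $B_I$, one for each nonsingular $1$-partition $I$.
\item The stable cycle $\Delta\cdot P_{I-3\rho}(t;h,h^3)$ is an eigenvector with eigenvalue $[I]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $F\in C(1)$. Then $F_{rs}$ is divisible by all $t_l$ with $l\ne s$, and $\omega(t_r,t_s)-1$ vanishes at $t_s=0$. So every term of \eqref{eq:theta} vanishes on every coordinate hyperplane, and $\Theta F\in C(1)$.

Let $F\in\FF_I\cap C_{q+m}(1)$, where $I$ has length $q$, and let $v=\Phi_I(F)$. We compute the specializations of $\iota F$ by \eqref{eq:spec2}. Consider $(\iota F)(\tilde y,x)$ with $p$ variables $y_a,x_j$ in all. The terms in which some $x_j$ is omitted are multiples of components of $\Phi_{p-1}(F)$. The terms in which $h^{\mp1}y_a$ is omitted are multiples of components of $\Phi_p(F)$, with $h^{\pm1}y_a$ as a variable of the second group. Hence $\Phi_p(\iota F)=0$ for $p<q$. For $p=q$ only the terms of the second kind remain:
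\[
(\iota F)^{(m+1)}(y;x)=\sum_a\sum_\pm\frac{\pm\,c_a^\pm}{h-h^{-1}}\,F^{(m)}(y_1,\dots,\widehat{y_a},\dots;\,h^{\pm1}y_a,x).
\]
Each $c_a^\pm$ is a ratio of products of factors $\omega$ and $\omega'$. Every such factor tends to $1$ when the ratio of its arguments tends to $0$ or $\infty$. So its expansion in the region $|z_1|\ll\dots\ll|z_q|$ is $1$ plus lexicographically larger monomials. Taking the signs in $\Phi_q$ into account, we get
\[
\Phi_q(\iota F)=z^I\eta v+\text{larger monomials},\qquad\eta=\sum_a[i_a]\theta_a.
\]
The same applies to $dF$, with $\partial v$ in place of $v$. By \eqref{eq:chain} it follows that $\Theta F\in\FF_I$ and $\Phi_I(\Theta F)=\partial(\eta v)+\eta\,\partial v=[I]\,v$.

(2) For transcendental $h$ the numbers $[I]$ are pairwise distinct, so this follows from (1).

(3) If $F=\Delta f$, then all $F_{rs}$ vanish. Cancelling linear factors, we find
\[
\frac{T_r^{\pm1}\Delta}{\Delta}\prod_{l\ne r}\omega(t_r,t_l)=\prod_{l\ne r}\frac{h^{\pm3}t_r-t_l}{t_r-t_l}.
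\]
Therefore $\Theta(\Delta f)=\Delta\,(\mathcal M_{h,h^3}-\mathcal M_{h^{-1},h^{-3}})f/(h-h^{-1})$, and the claim follows.
\end{proof}

\begin{remark}
The polynomial $F_{rs}$ does not depend on $t_s$, and $\omega(t_r,t_s)-1$ has only a simple zero at $t_s=0$. So for $k\ge2$ the chain $\Theta(e_k\wedge e_{k+1})$ is not in $C(k)$. This is what singles out $L_1$.
\end{remark}

Now let $\Gamma_1=dd^*+d^*d$ be the Laplace operator of $L_1$. Here $h=1$, and the chains $e_{i_1}\wedge\dots\wedge e_{i_N}$ with $i_1<\dots<i_N$ are orthonormal. Put $D_r=t_r\,\partial/\partial t_r$. In \cite[Lemma 5.1 and the proof of Theorem 5.1]{W} it is found by direct calculation that $\Gamma_1$ is a second order operator, and its values on $e_i$ and $e_i\wedge e_j$ are given. In our notation the result is
\begin{equation}\label{eq:gamma}
\Gamma_1=\sum_r\binom{D_r}{3}-\sum_{r<s}D_rD_s+3\sum_{r<s}K_{rs}.
\end{equation}
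Here $K_{rs}$ applies to the variables $t_r,t_s$ the following operator $K$. In degree $p$ put $f_a=e_a\wedge e_{p-a}$. Then for $0<i<p/2$
\[
Kf_i=\sum_{0<a<p/2}\kappa_af_a,\qquad\kappa_a=\min(i,a)\,\big(p-2\max(i,a)\big).
\]

\begin{theorem}\label{th:lap}
Let $h=e^\epsilon$. On the chains of degree $n$ in $C(1)$,
\[
\Theta=n+\epsilon^2\Big(\Gamma_1+\binom n2\Big)+O(\epsilon^4).
\]
\end{theorem}

\begin{proof}
Put $w_{rs}=t_rt_s/(t_r-t_s)^2$. We have
\[
\frac{T_r-T_r^{-1}}{h-h^{-1}}=D_r+\epsilon^2\binom{D_r+1}{3}+O(\epsilon^4),\qquad
\omega(t_r,t_s)=1-3\epsilon^2w_{rs}+O(\epsilon^4),
\]
and $F_{rs}$ is even in $\epsilon$. By \eqref{eq:theta} the constant term of $\Theta F$ is $nF$, and the coefficient of $\epsilon^2$ is
\[
\sum_r\binom{D_r+1}{3}F-3\sum_{r<s}w_{rs}\big((D_r+D_s)F+F_{rs}+F_{sr}\big)\Big|_{h=1}.
\]
We claim that the summand indexed by $r<s$ equals $-K_{rs}F$. It suffices to check this for two variables and $F=f_i$. Then the expression in brackets is $pf_i-(p-2i)f_0$.

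On the other hand, $-w_{12}^{-1}f_a=2f_a-f_{a-1}-f_{a+1}$ and $f_{p-a}=-f_a$. The function $a\mapsto\kappa_a$ vanishes at $0$ and at $p/2$. It has slope $p-2i$ before $a=i$ and slope $-2i$ after it. Hence $-w_{12}^{-1}Kf_i=pf_i-(p-2i)f_0$, which proves the claim.

Comparing with \eqref{eq:gamma}, we see that the coefficient of $\epsilon^2$ exceeds $\Gamma_1$ by $\sum_r\binom{D_r}{2}+\sum_{r<s}D_rD_s=\binom n2$.
\end{proof}

\begin{corollary}\label{cor:lap}
For a nonsingular $1$-partition $I$ put $E(I)=\sum_a\binom{i_a+1}{3}-\binom{|I|}{2}$.
\begin{enumerate}
\item The eigenvalues of $\Gamma_1$ are the integers $E(I)$. Each $I$ contributes $2^{\alpha(I)}$ to the multiplicity.
\item The chain $V^3P^{(1/3)}_{I-3\rho}$ is an eigenvector of $\Gamma_1$ with eigenvalue $E(I)$. These chains form a basis of the stable cycles of $L_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
On the finite-dimensional space of chains of degree $n$, the operator $\Gamma_1$ is the limit of $\epsilon^{-2}(\Theta-n)-\binom n2$ as the real number $\epsilon$ tends to $0$. Also $[i]=i+\epsilon^2\binom{i+1}{3}+O(\epsilon^4)$. For (1), pass to the limit in the characteristic polynomial given by Theorems \ref{th:filt} and \ref{th:euler}(1). For (2), pass to the limit in Theorem \ref{th:euler}(3), and recall that the Jack polynomials are unitriangular in the monomial basis.
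\end{proof}

Part (1) is the theorem of \cite{GFF} in the corrected form of \cite{W}. Part (2) identifies the stable eigenvectors whose existence is shown in \cite[\S6]{W}. We end the section with an elementary answer to the question on the density of the spectrum raised in \cite[\S5]{W}.

\begin{corollary}
Every sufficiently large integer is an eigenvalue of $\Gamma_1$.
\end{corollary}

\begin{proof}
We have $6E(I)=p_3-3p_1^2+2p_1$, where $p_j=\sum_ai_a^j$. Let $M=10!$ and fix $r\in\{1,\dots,M^2\}$. Choose a nonsingular partition with $r$ parts congruent to $2$ and $2r$ parts congruent to $-1$ modulo $6M^2$. It has $p_1\equiv0$ and $p_3\equiv6r$. For a large multiple $X$ of $6M^2$, adjoin the twenty parts
\[
j^2X_j\pm Mb_j/j,\qquad j=1,\dots,10,\qquad 1\le b_j\le X/(2M),
\]
where $X_j=X$ for $j\le5$ and $X_j=X+1$ for $j>5$. The resulting partition $I$ is nonsingular, and
\[
E(I)=E_0(X)+M^2\big(XA+(X+1)B\big),\qquad A=\sum_{j\le5}b_j^2,\quad B=\sum_{j>5}b_j^2.
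\]
Here $E_0$ is a cubic polynomial with positive leading coefficient. Moreover $E_0(X)\equiv r+c\pmod{M^2}$ with an absolute constant $c$.

Every integer $A\ge170$ is a sum of five positive squares. Indeed, $A-169$ is a sum of at most four, and $169$ is a sum of one, two, three or four. Hence $A$ and $B$ take all values between $170$ and $X^2/(4M^2)$. It follows that $XA+(X+1)B$ takes all values between $2X^2$ and $X^3/(4M^2)$. Since $E_0(X+6M^2)-E_0(X)=O(X^2)$, we obtain all large integers congruent to $r+c$ modulo $M^2$.
\end{proof}

\section{Coefficients: the deformed Virasoro algebra}\label{sec:coef}

Finally we identify the algebra for which $C(k)$ plays the role of the standard complex. Let $h$ be admissible, so that $h^n+h^{-n}\ne1$ for all $n$. The series
\[
\phi(z)=\sum_{l\ge0}\phi_lz^l=\exp\Big(-\sum_{n\ge1}\frac{h^{2n}+h^{-2n}-h^n-h^{-n}}{h^n+h^{-n}-1}\,\frac{z^n}{n}\Big)
\]
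satisfies
\begin{equation}\label{eq:phi}
\phi(hz)\,\phi(h^{-1}z)=\phi(z)\,\omega(z,1),
\end{equation}
as one sees by taking logarithms.

\begin{definition}
A \emph{$W_h$-module} is a space $\mathcal V$ with operators $v\mapsto ve_n$, $n\in\ZZ$, such that $ve_n=0$ for $n\ll0$ and
\begin{equation}\label{eq:alg}
\sum_{l\ge0}\phi_l\,v\,(e_{a-l}e_{b+l}-e_{b-l}e_{a+l})=[b-a]\,ve_{a+b}.
\end{equation}
\end{definition}

For $h^3=1$ we have $\phi=1$, and \eqref{eq:alg} defines right modules over $W$ or $\widetilde{sl}_2$. For generic $h$, after rescaling the generators, \eqref{eq:alg} is the defining relation of the deformed Virasoro algebra of type $A_2^{(2)}$ from \cite{BL}. In the notation of \cite[\S3.4]{HJKOS} its parameters are $x=h$ and $r=3/2$; the central term vanishes at this value of $r$.

Define $\sigma:\mathcal V\otimes C_N(k)\to\mathcal V\otimes C_{N-1}(k)$ by the finite sum
\[
\sigma(v\otimes F)=\sum_nve_n\otimes\operatorname{coef}_{z^n}\Big(F(z,t_1,\dots,t_{N-1})\prod_j\phi(t_j/z)\Big).
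\]

\begin{theorem}
For every $W_h$-module $\mathcal V$ we have $(d-\sigma)^2=0$ on $\mathcal V\otimes C(k)$. For the trivial module this complex is $C(k)$. For $h^3=1$ it is the standard complex of $L_k$ or $\LL_k$ with coefficients in $\mathcal V$.
\end{theorem}

\begin{proof}
Only the equality $\sigma^2=\sigma d+d\sigma$ needs proof. Let $t=(t_1,\dots,t_{N-2})$ and
\[
G(z,w)=F(z,w,t)\prod_j\phi(t_j/z)\phi(t_j/w).
\]
The coefficient of each monomial in $t$ is an antisymmetric Laurent polynomial in $z,w$. So \eqref{eq:alg} gives
\[
\sigma^2(v\otimes F)=\sum_{a,b}ve_ae_b\otimes\operatorname{coef}_{z^aw^b}\big(\phi(w/z)G\big)=\sum_nve_n\otimes\operatorname{coef}_{z^n}G^\flat(z).
\]
By \eqref{eq:phi} we have $G^\flat(z)=F^\flat(z;t)\prod_j\omega(z,t_j)\phi(t_j/z)$. Thus $\sigma^2$ is the contribution to $\sigma d$ of the first summand of $(dF)(z,t)$.

The summand that splits $t_r$ contributes to $\sigma d$ with the factor $\omega(t_r,z)\phi(t_r/z)$. The same term occurs in $d\sigma$ with the opposite sign and the factor $\phi(ht_r/z)\phi(h^{-1}t_r/z)$. These terms cancel by \eqref{eq:phi}.
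\end{proof}

\end{document}
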